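# Precoding Based on Layered Polynomial Expansion: The Capacity of Large-Scale MIMO Systems Under a Complexity Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** In large-scale MIMO downlinks, regularized zero forcing (RZF) and dirty-paper coding (DPC) rely on inverting or factorizing a large matrix. Truncated polynomial expansion (TPE) replaces this step by a few matrix-vector products and approaches the RZF rate. The largest rate that these products can support, when arbitrary nonlinear processing and coding are allowed, has not been known.

We determine it in the large-system limit, for correlated fast-fading channels with imperfect channel knowledge. The Shannon capacity region over all transmitters that use $J$ stages of products is obtained by running $J$ steps of the deterministic-equivalent iteration while lowering the user powers between steps. It is achieved by a new precoder that injects a dirty-paper codeword at every stage of a polynomial recursion. For uncorrelated channels, the smallest possible gap to DPC decays as $1/J$, and we find the exact constant. With as many users as antennas and an effective SNR of 10 dB, four stages already outperform optimally regularized RZF.

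## I. Introduction

A base station (BS) with $M$ antennas can serve $K$ user terminals (UTs) simultaneously by precoding. With perfect channel state information (CSI) and unlimited computation, DPC [6] achieves the capacity region [7]. RZF gives up part of this throughput in return for linearity, and random matrix theory predicts its performance [9]. The usual implementations of both have cubic cost when $M$ and $K$ grow together.

TPE precoding [2], [3] avoids this cost. A TPE precoder of order $J$ multiplies $J$ vectors by the conjugate transpose of the estimated channel, and $J-1$ vectors by the estimate itself. Kammoun, Müller, Björnson and Debbah [1] extended it to correlated multi-cell systems and optimized its coefficients using deterministic equivalents. Benzin et al. [4] later designed the coefficients through uplink-downlink duality, and the corresponding receivers were analyzed in [5]. These works give achievable rates within families of linear schemes. They leave open how much throughput the same products could deliver in the best possible transmitter. To our knowledge, no converse over all codes was available.

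This paper answers that question with three results.

1. We characterize the asymptotic capacity region for every fixed schedule of products (Theorem 1). The converse allows unlimited computation between products, coding over arbitrarily many channel uses, and $o(M)$ products per stage.
2. We construct a precoder, *layered TPE*, that achieves this region with one product of each kind per stage.
3. For uncorrelated channels, we obtain the sharp cost of approaching DPC (Theorem 2). With $W$ sweeps over the channel matrix, the smallest gap per UT is asymptotic to $(C_{\rm DPC}-C_{\rm RZF})^2/(2W)$. A gap $\epsilon$ to DPC therefore costs $\Theta(1/\epsilon)$ sweeps, whereas a gap $\epsilon$ to RZF costs only $O(\log(1/\epsilon))$.

Several ingredients come from earlier work. Gaussian conditioning and the correction term in our recursion come from approximate message passing (AMP) [11], [12]. Limits of first-order and matrix-vector algorithms for estimation and regression appear in [13], [14]. Our entropy bound is a multistage relative of the converse for Gaussian channels with action-dependent states [15], [16], and our change of power variables is modeled on uplink-downlink duality [8]. The area argument behind Theorem 2 is in the spirit of the analysis of coded AMP receivers in [17]. Iteration counts inversely proportional to the gap to capacity are known for particular code ensembles and decoders [18]. The main new step is an energy inequality that every transmitter must obey (Lemma 8) and that layered TPE meets with equality.

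### A. Notation

Logarithms are natural, and $\|\cdot\|$ is the Euclidean or spectral norm. The projections onto a subspace $\mathcal S$ and its orthogonal complement are $\Pi_{\mathcal S}$ and $\Pi^\perp_{\mathcal S}$. The orthogonal complement of $\mathcal S'$ inside $\mathcal S$ is $\mathcal S\ominus\mathcal S'$. A matrix or vector is *white* if its entries are i.i.d. $\mathcal{CN}(0,1/M)$. Terms $o(1)$ refer to $M\to\infty$ unless stated otherwise.

## II. System Model

### A. Transmission Model

The single-antenna UTs form $G$ groups of sizes $K_g$. Put $\beta_g=K_g/M$ and $\beta=K/M$. In channel use $t=1,\dots,n$, group $g$ receives

$$\mathbf y_g(t)=\big(\widehat{\mathbf H}_g(t)+\mathbf E_g(t)\big)\mathbf x(t)+\mathbf n_g(t),\qquad \mathbf n_g(t)\sim\mathcal{CN}(\mathbf 0,\mathbf I).\tag{1}$$

Every transmitted codeword satisfies $\sum_t\|\mathbf x(t)\|^2\le nM\rho$, where $\rho>0$ is fixed. Each UT has an independent message and decodes it from its own received sequence. As in [1], the UTs have only statistical CSI.

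### B. Model of Imperfect Channel State Information

**Assumption A-1.** The estimate and the error are $\widehat{\mathbf H}_g=\mathbf F_g\boldsymbol\Phi_g^{1/2}$ and $\mathbf E_g=\widetilde{\mathbf F}_g\boldsymbol\Psi_g^{1/2}$. Here $\boldsymbol\Phi_g,\boldsymbol\Psi_g\succeq0$ are known, and $\mathbf F_g,\widetilde{\mathbf F}_g$ are white $K_g\times M$ matrices. All white matrices and noise vectors are mutually independent, across groups and channel uses.

**Assumption A-2.** As $M\to\infty$, $G$ is fixed and $\beta_g$, $\|\boldsymbol\Phi_g\|$, $\|\boldsymbol\Psi_g\|$ are bounded. Both $\beta_g$ and $\frac1M\operatorname{tr}\boldsymbol\Phi_g$ are bounded away from zero.

Independence over time models interleaved transmission in which no computation is reused between symbols, as in TPE. Independence over UTs allows pilot contamination from outside the network, but excludes pilot reuse among the served UTs.

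### C. Model of Precoding Complexity

A *schedule* is a fixed sequence $\mathcal A_1,\dots,\mathcal A_J$ of sets of groups. Stage $j$ *visits* the groups in $\mathcal A_j$.

**Assumption A-3.** The transmitter learns about the channel only through products, made in $J$ stages for each channel use. Stage $j$ consists of a batch of *probing* products $\widehat{\mathbf H}_g\mathbf u$, followed by a batch of *beamforming* products $\widehat{\mathbf H}_g^{\mathsf H}\mathbf w$, with $g\in\mathcal A_j$. Each batch has at most $N$ products per group, where $1\le N=o(M)$.

Each request, and the final codeword, may be any randomized function of all messages and all earlier answers. Requests for different channel uses may be interleaved adaptively.

The schedule has *depth* $J$ and *work*

$$W=\sum_{j=1}^J\sum_{g\in\mathcal A_j}\frac{K_g}{K}.\tag{2}$$

Thus $W$ counts sweeps over the channel matrix. One product of each kind per visit costs $2WMK$ multiplications per symbol. Channel coding and multiplication by fixed matrices are not counted. The model includes TPE, conjugate gradient, and any nonlinear or learned iteration that accesses the channel through such products.

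The capacity region $\mathcal C_M\subset\mathbb R_+^G$ is the closure of the set of vectors $\mathbf r$ for which every UT of group $g$ can be served reliably at rate $r_g$ under A-3.

## III. Review on RZF and Dirty-Paper Precoding

The large-system analysis of RZF [1], [9] rests on fixed-point equations of the form

$$\mathbf T=\Big(\mathbf Q+\sum_g\frac{\beta_gp_g\boldsymbol\Phi_g}{1+p_gs_g}\Big)^{-1},\qquad s_g=\frac1M\operatorname{tr}(\boldsymbol\Phi_g\mathbf T),\tag{3}$$

where $\mathbf Q$ is a regularization matrix.

The *uncorrelated case* is $\boldsymbol\Phi_g=(1-\tau^2)\mathbf I$ and $\boldsymbol\Psi_g=\tau^2\mathbf I$, with $0\le\tau<1$. For this case, define the effective SNR $P$ and the function $f$ by

$$P=P(\rho)=\frac{(1-\tau^2)\rho}{\beta(1+\tau^2\rho)},\qquad f(s)=\frac{1-s}{\beta s}.$$

Let $s_*\in(0,1)$ be the unique solution of $f(s)=P/(1+Ps)$, and put

$$C_{\rm RZF}=\log(1+Ps_*),\qquad \Delta=\int_{s_*}^1f(s)\,ds,\qquad C_{\rm DPC}=C_{\rm RZF}+\Delta.\tag{4}$$

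Then $C_{\rm RZF}$ is the limiting rate per UT of optimally regularized RZF [9]. Likewise, $C_{\rm DPC}$ is that of DPC with the estimation error treated as noise [8], [10]. Our proofs use only the formulas (4).

## IV. Layered Polynomial Expansion Precoding

An *allocation* $\mathbf p$ consists of numbers

$$0=p_{g,0}\le p_{g,1}\le\dots\le p_{g,J},\qquad p_{g,j}=p_{g,j-1}\ \text{ if } g\notin\mathcal A_j.$$

Set $\mathbf Q=\mathbf I+\sum_g\beta_gp_{g,J}\boldsymbol\Psi_g$ and $v_{g,J}=p_{g,J}$. For $j=J,\dots,1$, compute

$$\begin{gathered}
\mathbf T_j=\Big(\mathbf Q+\sum_g\beta_gv_{g,j}\boldsymbol\Phi_g\Big)^{-1},\qquad s_{g,j}=\frac1M\operatorname{tr}(\boldsymbol\Phi_g\mathbf T_j),\\
v_{g,j-1}=\begin{cases}\dfrac{p_{g,j-1}}{1+p_{g,j-1}s_{g,j}},&g\in\mathcal A_j,\\[2mm] v_{g,j},&g\notin\mathcal A_j.\end{cases}
\end{gathered}\tag{5}$$

This is the natural iteration for (3), with the powers lowered between steps. The rates and the cost of the allocation are

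$$r_g(\mathbf p)=\sum_{j=1}^J\log\frac{1+p_{g,j}s_{g,j}}{1+p_{g,j-1}s_{g,j}},\qquad \rho(\mathbf p)=\sum_g\beta_gp_{g,J}.\tag{6}$$

We now define the precoder. Let $\lambda_{g,j}=p_{g,j-1}s_{g,j}/(1+p_{g,j-1}s_{g,j})$. For a given group, let $j^-$ be its last visit before stage $j$, or $0$ if there is none. Start from $\mathbf x_{-1}=\mathbf x_0=\mathbf 0$ and $\mathbf w_{g,0}=\mathbf 0$. For $j=1,\dots,J$ and $g\in\mathcal A_j$, compute

$$\begin{aligned}
\mathbf u_{g,j}&=\mathbf x_{j-1}-\mathbf x_{j^--1},\\
\mathbf z_{g,j}&=\widehat{\mathbf H}_g\mathbf u_{g,j}-\mathbf w_{g,j^-},\\
\mathbf w_{g,j}&=\mathbf a_{g,j}-\lambda_{g,j}\mathbf z_{g,j},\\
\mathbf x_j&=\mathbf x_{j-1}+\mathbf T_j\sum_{g\in\mathcal A_j}\frac{\widehat{\mathbf H}_g^{\mathsf H}\mathbf w_{g,j}+\beta_g\lambda_{g,j}\boldsymbol\Phi_g\mathbf u_{g,j}}{s_{g,j}}.
\end{aligned}\tag{7}$$

The BS transmits $\mathbf x_J$. The vector $\mathbf z_{g,j}$ is the interference created since the previous visit, and a fraction $\lambda_{g,j}$ of it is cancelled linearly. The vector $\mathbf a_{g,j}$ carries a new layer of data, dirty-paper coded against everything known to remain at the UTs. All coefficients depend only on channel statistics.

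### A. Large-Scale Characterization of the Capacity Region

Let $\mathcal K$ be the set of pairs $(\mathbf r,\rho')$ such that $\mathbf 0\le\mathbf r\le\mathbf r(\mathbf p)$ and $\rho'\ge\rho(\mathbf p)$ for some allocation $\mathbf p$. Allowing time sharing gives

$$\mathcal R_M=\{\mathbf r:(\mathbf r,\rho)\in\overline{\operatorname{conv}}\,\mathcal K\}.$$

**Theorem 1.** *Under A-1 to A-3, for every schedule, the Hausdorff distance between $\mathcal C_M$ and $\mathcal R_M$ tends to zero as $M\to\infty$. Layered TPE with time sharing achieves $\mathcal R_M$ up to $o(1)$, using $N=1$.*

*Proof:* See Appendix B for the converse and Appendix C for achievability. ∎

The converse bounds the average rate within each group, so unequal rates inside a group cannot increase the sum rate.

**Remark 1 (Multi-cell networks).** Stack the antennas of several BSs, so that the covariance matrices are block diagonal. If each BS estimates only its own UTs' channels, then $\boldsymbol\Phi_g$ is supported on the serving block and the inter-cell channels belong to $\boldsymbol\Psi_g$. Every $\mathbf T_j$ is block diagonal, so each BS can run (7) using its own messages and estimates. Theorem 1 thus gives the capacity region of this non-cooperative network under a total power constraint.

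### B. Optimization of the System Performance

Consider the uncorrelated case with converging loads $\beta_g$. Let $C_J$ be the limiting sum capacity per UT when all UTs form one group that is visited in each of $J$ stages. Let $C(W)$ be the supremum of the limiting sum capacity per UT over all groupings and all schedules of work at most $W$.

**Theorem 2.** *For every $W>0$,*

$$C(W)\le C_{\rm RZF}+W\log\Big(1+\frac{\Delta}{W}\Big).\tag{8}$$

*Moreover,*

$$\lim_{W\to\infty}W\big(C_{\rm DPC}-C(W)\big)=\frac{(C_{\rm DPC}-C_{\rm RZF})^2}{2},\tag{9}$$

$$\lim_{J\to\infty}J\big(C_{\rm DPC}-C_J\big)=\frac12\bigg(\int_{s_*}^1\frac{\sqrt{\beta+(1-s)^2}}{\beta s}\,ds\bigg)^2.\tag{10}$$

*Proof:* See Appendix D. ∎

A fixed sequence of products costing $cMK$ multiplications fits a schedule of work $c$, by giving each product its own stage. Hence, in this model, $\Theta(MK/\epsilon)$ multiplications per symbol are necessary and sufficient to come within $\epsilon$ of $C_{\rm DPC}$.

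## V. Numerical Example

Take one group with $\beta=1$, $\tau=0$ and $P=10$. Then $C_{\rm RZF}=1.309$ and $C_{\rm DPC}=1.888$ nats. With $s_{J+1}=0$, the rate (6) equals $\sum_j\log(1+f(s_j)(s_j-s_{j+1}))$, and the allocation is recovered from $1/p_j=1/f(s_j)-s_{j+1}$.

The single-layer choice $p_1=\dots=p_J=P$ reduces (7) to ordinary TPE of order $J$. The table compares it with explicit layered allocations, whose rates are lower bounds on $C_J$.

| $J$ | Single layer | Layered | $(s_J,\dots,s_1)$ for the layered rate |
|---|---|---|---|
| 1 | 0.647 | 0.647 | $1/11$ |
| 2 | 0.957 | 1.044 | $1/11,\ 0.30$ |
| 3 | 1.120 | 1.275 | $1/11,\ 0.20,\ 0.45$ |
| 4 | 1.208 | 1.426 | $1/11,\ 21/131,\ 0.29,\ 0.54$ |
| 5 | 1.255 | 1.525 | $1/11,\ 21/131,\ 0.25,\ 0.39,\ 0.62$ |

Layered TPE exceeds RZF at $J=4$. The limits (9) and (10) are about $0.168$ and $1.06$, so visiting small groups in turn reduces the asymptotic work about sixfold, at the price of greater depth.

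## VI. Conclusion

We determined the large-system capacity region of the MIMO downlink when the channel is accessed through a fixed schedule of matrix-vector products. A polynomial recursion with a dirty-paper layer at each stage is optimal at every complexity level. For uncorrelated channels, its gap to DPC is inversely proportional to the work, with a constant that no transmitter in the model can improve. The theorems do not cover reuse of computation within a coherence block, instantaneous CSI at the UTs, or pilot reuse among served UTs.

## Appendix A: Some Useful Results

**Lemma 3.** *For every allocation, $v_{g,0}=0$, $v_{g,j}$ is nondecreasing in $j$, and $s_{g,j}$ is nonincreasing in $j$. Also, $r_g(\mathbf p)\le\log(1+p_{g,J}\|\boldsymbol\Phi_g\|)$.*

*Proof:* The inequalities $v_{g,j}\ge p_{g,j}/(1+p_{g,j}s_{g,j})$ hold at $j=J$. If they hold at $j$, then (5) gives $v_{g,j-1}\le v_{g,j}$ for all $g$. Hence $s_{g,j-1}\ge s_{g,j}$, and the inequalities hold at $j-1$.

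Before the first visit, $p_{g,j}$ and $v_{g,j}$ vanish. Finally, each term of (6) increases with $s_{g,j}\le\|\boldsymbol\Phi_g\|$, and the resulting bound telescopes. ∎

For bounded allocations, A-2 implies that $\mathbf T_j$, $\mathbf T_j^{-1}$ and $1/s_{g,j}$ are bounded and Lipschitz in $\mathbf p$, uniformly in $M$.

A *profile* consists of nonnegative signal powers $A_{g,j}$ for $j\le J$, interference powers $B_{g,j}$ for $j\le J+1$, and error powers $e_g$. We require $A_{g,j}=0$ for $g\notin\mathcal A_j$, and set $A_{g,J+1}=0$. Define

$$D_{g,j}=1+e_g+\sum_{i>j}(A_{g,i}+B_{g,i}),$$

$$\Theta(\mathbf p)=\sum_g\beta_g\Big(\sum_{j\le J}\frac{A_{g,j}}{s_{g,j}}-\sum_{j\le J+1}p_{g,j-1}B_{g,j}-p_{g,J}e_g\Big).$$

Write $\delta_{g,j}=p_{g,j}-p_{g,j-1}$ and $\eta_{g,j}=p_{g,j-1}+1/s_{g,j}$. The $j$th term of (6) is then $\log(1+\delta_{g,j}/\eta_{g,j})$. Exchanging the order of summation gives

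$$\sum_{g,\,j\le J}\beta_g(\eta_{g,j}A_{g,j}-\delta_{g,j}D_{g,j})=\Theta(\mathbf p)-\rho(\mathbf p).\tag{11}$$

**Lemma 4 (Duality).** *Suppose a profile satisfies $\Theta(\mathbf p)\le\rho'$ for every allocation of cost $\rho'>0$. Then some allocation of that cost satisfies $r_g(\mathbf p)\ge\sum_j\log(1+A_{g,j}/D_{g,j})$ for all $g$.*

*Proof:* We may assume that some $A_{g,j}$ is positive. The increment vectors $\boldsymbol\delta$ of cost $\rho'$ form a simplex. Map $\boldsymbol\delta$ to $(\kappa\eta_{g,j}A_{g,j}/D_{g,j})_{g,j}$, choosing $\kappa>0$ so that the cost is again $\rho'$. This map is continuous, so Brouwer's theorem gives a fixed point. There, (11) yields $(1-\kappa)\sum\beta_g\eta_{g,j}A_{g,j}\le0$. Thus $\kappa\ge1$ and $\delta_{g,j}/\eta_{g,j}\ge A_{g,j}/D_{g,j}$. ∎

**Lemma 5 (Gaussian conditioning [11], [12]).** *Suppose products with independent white matrices are requested adaptively. For one such matrix $\mathbf F$, let $\mathcal U$ and $\mathcal V$ be the spans of the vectors multiplied so far by $\mathbf F$ and $\mathbf F^{\mathsf H}$, respectively. A new unit vector $\mathbf u\perp\mathcal U$, or $\mathbf w\perp\mathcal V$, gives*

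$$\Pi_{\mathcal V}^\perp\mathbf F\mathbf u=\Pi^\perp_{\mathcal V}\boldsymbol\zeta,\qquad\text{or}\qquad \Pi_{\mathcal U}^\perp\mathbf F^{\mathsf H}\mathbf w=\Pi^\perp_{\mathcal U}\boldsymbol\gamma,$$

*where the innovation $\boldsymbol\zeta$ or $\boldsymbol\gamma$ is white and independent of the past.*

*Proof:* Inductively, given the past, the matrices $\Pi_{\mathcal V}^\perp\mathbf F\Pi_{\mathcal U}^\perp$ are independent and white in orthonormal bases of these complements. A request reveals one column or row in such a basis, and the remaining entries are independent of it. Complete the revealed vector with independent Gaussian coordinates. ∎

**Lemma 6.** *Let $\boldsymbol\Gamma$ be white, with $O(M)$ rows and $o(M)$ columns. Let $\mathbf S$ be independent of $\boldsymbol\Gamma$ and have bounded norm. Then*

$$\big\|\boldsymbol\Gamma^{\mathsf H}\mathbf S\boldsymbol\Gamma-\tfrac1M(\operatorname{tr}\mathbf S)\mathbf I\big\|\to0$$

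*in probability, at a rate depending only on the dimensions and the norm bound. In particular, $\|\mathbf S\boldsymbol\Gamma\|\to0$ if $\mathbf S$ has rank $o(M)$.*

*Proof:* It suffices to treat Hermitian $\mathbf S$. For a fixed unit vector, the Hanson–Wright inequality [19] bounds the probability that the quadratic form deviates by $\epsilon$ by $2e^{-c_\epsilon M}$. Take a union bound over a $1/4$-net of size $e^{o(M)}$. For the last claim, apply the first to $\mathbf S^{\mathsf H}\mathbf S$. ∎

We also use the standard facts that $\|\mathbf F_g\|$ is bounded with probability $1-o(1)$ and has bounded moments of every order.

**Lemma 7.** *If $\mathbf y\sim\mathcal{CN}(\mathbf a,\sigma^2\mathbf I_d)$ and $d\ge3$, then*

$$\log\big(\|\mathbf a\|^2+(d-2)\sigma^2\big)\le\mathbb E\log\|\mathbf y\|^2\le\log\big(\|\mathbf a\|^2+d\sigma^2\big).$$

*Proof:* Take $\sigma=1$. Then $\|\mathbf y\|^2$ is Gamma distributed with shape $d+X$, where $X$ is Poisson with mean $\|\mathbf a\|^2$. Thus $q=\mathbb E\|\mathbf y\|^{-2}=\mathbb E(d-1+X)^{-1}$ satisfies

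$$\|\mathbf a\|^2q=\mathbb E\frac{X}{d-2+X}\le1-(d-2)q.$$

Both bounds now follow from Jensen's inequality. ∎

## Appendix B: Proof of the Converse in Theorem 1

Fix any code. All $o(1)$ terms below are uniform in the code and its blocklength.

We let the transmitter multiply by $\mathbf F_g$ and $\mathbf F_g^{\mathsf H}$, which can only help it. By orthonormalizing its requests and adding dummy ones, we may assume that each batch has exactly $N$ requests per visited group, all of the form in Lemma 5. After the codeword is chosen, we append a stage $J+1$ with one probe of every $\mathbf F_g(t)$. This probe reveals

$$\bar{\mathbf y}_g=\mathbf F_g\boldsymbol\xi_g,\qquad \boldsymbol\xi_g=\boldsymbol\Phi_g^{1/2}\mathbf x.$$

Consider one channel use. We omit $t$, and omit $g$ where possible. Let $\mathcal U_j$ and $\mathcal V_j$ be the spans of the probing and beamforming vectors up to stage $j$. Put

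$$\mathcal L_j=\mathcal V_{j-1}+\mathbf F\mathcal U_j,\qquad \mathcal L_j'=\mathcal V_j+\mathbf F\mathcal U_j.$$

Then $\{0\}=\mathcal L_0'\subset\mathcal L_1\subset\mathcal L_1'\subset\dots\subset\mathcal L_{J+1}$. These spaces have dimension $o(M)$, and the last contains $\bar{\mathbf y}$. They define the random profile

$$A_j=\frac{\|\Pi_{\mathcal L_j'\ominus\mathcal L_j}\bar{\mathbf y}\|^2}{K_g},\qquad B_j=\frac{\|\Pi_{\mathcal L_j\ominus\mathcal L_{j-1}'}\bar{\mathbf y}\|^2}{K_g},\qquad e=\frac{\mathbf x^{\mathsf H}\boldsymbol\Psi_g\mathbf x}{M}.\tag{12}$$

### A. Controlling the Profile

**Lemma 8.** *Fix $\epsilon>0$ and $b<\infty$. In each channel use, with probability $1-o(1)$, the profile (12) satisfies*

$$\Theta(\mathbf p)\le(1+\epsilon)\|\mathbf x\|^2/M\qquad\text{for all }\mathbf p\text{ with }\rho(\mathbf p)\le b.$$

*Proof:* With the subspaces held fixed, both sides are quadratic in $\mathbf x$, so normalize $\|\mathbf x\|^2=M$. The profile is then bounded with probability $1-o(1)$. By the Lipschitz property and a finite net, it suffices to prove $\Theta(\mathbf p)\le1+o(1)$ for each deterministic bounded $\mathbf p$.

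We write $\approx$ for vectors that differ by $o(\sqrt M)$ in norm, and for scalars that differ by $o(1)$, in probability. Lemma 6 holds in operator norm, so it applies to arbitrary, adaptively chosen combinations of innovations.

*UT side.* Since $\boldsymbol\xi\in\mathcal U_{J+1}$, we have exactly $\bar{\mathbf y}=\sum_{j\le J+1}\mathbf z_j+\mathbf w$, where $\mathbf w=\sum_{j\le J}\mathbf w_j$ and

$$\mathbf z_j=\Pi^\perp_{\mathcal V_{j-1}}\mathbf F\,\Pi_{\mathcal U_j\ominus\mathcal U_{j-1}}\boldsymbol\xi,\qquad \mathbf w_j=\Pi_{\mathcal V_j\ominus\mathcal V_{j-1}}\mathbf F\,\Pi^\perp_{\mathcal U_j}\boldsymbol\xi.$$

Define

$$\mu_j=\frac{\|\Pi_{\mathcal U_j\ominus\mathcal U_{j-1}}\boldsymbol\xi\|^2}{M},\qquad c_j=\frac{\|\mathbf w_j\|^2}{K_g},\qquad m_j=\frac{\|\Pi_{\mathcal L_j\ominus\mathcal L'_{j-1}}\mathbf w\|^2}{K_g}.$$

The probing innovations of stage $j$ are independent of $\mathcal L'_{j-1}$, which contains $\mathcal V_{j-1}$. Lemmas 5 and 6 give $\Pi_{\mathcal L'_{j-1}}\mathbf z_j\approx\mathbf 0$ and $\|\mathbf z_j\|^2/K_g\approx\mu_j$. Since $\mathbf z_j\in\mathcal L_j$ and $\mathbf w\in\mathcal L_J'$, it follows that

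$$A_j\approx\frac{\|\Pi_{\mathcal L'_j\ominus\mathcal L_j}\mathbf w\|^2}{K_g},\qquad \sqrt{\mu_j}\le\sqrt{B_j}+\sqrt{m_j}+o(1),\qquad B_{J+1}\approx\mu_{J+1}.$$

At a visit $j\le J$, the Cauchy–Schwarz inequality and (5) therefore give

$$v_{j-1}\mu_j\le p_{j-1}B_j+m_j/s_j+o(1).\tag{13}$$

At the other stages $j\le J$, all three of $\mu_j,B_j,m_j$ vanish.

Next, $\mathbf w_i\in\mathcal L'_{j-1}$ for $i<j$, and the $\mathbf w_i$ are orthogonal. Hence

$$\sum_{i=j}^J(A_i+m_i)\approx\frac{\|\Pi^\perp_{\mathcal L'_{j-1}}\mathbf w\|^2}{K_g}\le\sum_{i=j}^Jc_i.$$

The weights $1/s_j$ are nondecreasing by Lemma 3. Summation by parts gives $\sum_j(A_j+m_j)/s_j\le\sum_jc_j/s_j+o(1)$. Combining this with (13) and $v_J=p_J$, and summing over groups, we obtain

$$\Theta(\mathbf p)\le1+S-\mathcal E+o(1),\tag{14}$$

where

$$S=\sum_{g,\,j\le J}\frac{\beta_gc_{g,j}}{s_{g,j}},\qquad \mathcal E=1+\sum_g\beta_g\Big(p_{g,J}e_g+\sum_{j\le J+1}v_{g,j-1}\mu_{g,j}\Big).$$

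*Antenna side.* It remains to show that $S\le\mathcal E+o(1)$. Put $\nu_{g,i}=\beta_g(v_{g,i}-v_{g,i-1})\ge0$. Then

$$\mathbf T_j^{-1}=\mathbf Q+\sum_{g,\,i\le j}\nu_{g,i}\boldsymbol\Phi_g,\qquad M\mathcal E=\mathbf x^{\mathsf H}\mathbf Q\mathbf x+\sum_{g,i}\nu_{g,i}\|\Pi^\perp_{\mathcal U_{g,i}}\boldsymbol\xi_g\|^2.\tag{15}$$

Introduce

$$\mathbf d_j=\mathbf T_j\sum_gs_{g,j}^{-1}\boldsymbol\Phi_g^{1/2}\Pi^\perp_{\mathcal U_{g,j}}\mathbf F_g^{\mathsf H}\mathbf w_{g,j},\qquad \mathbf h_i=\sum_{j\ge i}\mathbf d_j.$$

The definition of $\mathbf w_{g,j}$ and (15) give the exact identity

$$MS=\sum_j\mathbf d_j^{\mathsf H}\mathbf T_j^{-1}\mathbf x=\mathbf h_1^{\mathsf H}\mathbf Q\mathbf x+\sum_{g,i}\nu_{g,i}(\boldsymbol\Phi_g^{1/2}\mathbf h_i)^{\mathsf H}\boldsymbol\xi_g.\tag{16}$$

Let $\boldsymbol\Gamma_{g,j}$ collect the beamforming innovations of group $g$ in stage $j$. By Lemmas 5 and 6,

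$$\mathbf d_j\approx\mathbf T_j\sum_{g\in\mathcal A_j}s_{g,j}^{-1}\boldsymbol\Phi_g^{1/2}\boldsymbol\Gamma_{g,j}\mathbf b_{g,j},\qquad \|\mathbf b_{g,j}\|=\|\mathbf w_{g,j}\|.$$

These innovations are independent of all probing spaces up to stage $j$. Thus $\Pi_{\mathcal U_{g,i}}\boldsymbol\Phi_g^{1/2}\mathbf h_i\approx\mathbf 0$, and replacing $\boldsymbol\xi_g$ by $\Pi^\perp_{\mathcal U_{g,i}}\boldsymbol\xi_g$ changes (16) by $o(M)$.

Now apply Lemma 6 to the concatenation of all the $\boldsymbol\Gamma_{g,j}$. Terms involving different pairs $(g,j)$ vanish, and $\frac1M\operatorname{tr}(\boldsymbol\Phi_g\mathbf T_j)=s_{g,j}$. Hence

$$\mathbf h_1^{\mathsf H}\mathbf Q\mathbf h_1+\sum_{g,i}\nu_{g,i}\|\boldsymbol\Phi_g^{1/2}\mathbf h_i\|^2=\sum_{j,l}\mathbf d_j^{\mathsf H}\mathbf T_{\min(j,l)}^{-1}\mathbf d_l=MS+o(M).$$

The Cauchy–Schwarz inequality in (16), together with (15), gives $S\le\sqrt{S\mathcal E}+o(1)$. Therefore $S\le\mathcal E+o(1)$, and (14) completes the proof. ∎

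### B. Controlling the Mutual Information

Fix a group. Let $\mathbf Y=(\mathbf y_g(t))_{t\le n}$, and let $\mathsf m$ comprise all messages and the transmitter's randomness. The symbol $\overline{\mathbb E}$ denotes expectation averaged over $t$. Define

$$D(\mathcal L)=1+e+\|\Pi^\perp_{\mathcal L}\bar{\mathbf y}\|^2/K_g,\qquad \ell=\log D(\{0\}),$$

$$\tilde r_g=\sum_{j\le J}\log\frac{D(\mathcal L_j)}{D(\mathcal L'_j)}=\sum_{j\le J}\log\Big(1+\frac{A_j}{D_j}\Big).$$

Then $0\le\tilde r_g\le\ell$. For a constant $c$, we have $D(\{0\})\le(2+\|\mathbf F\|^2)(1+c\|\mathbf x\|^2/M)$. Since $\log^2(1+a)\le a$ for $a\ge0$, the power constraint gives

$$\overline{\mathbb E}\,\ell^2=O(1).\tag{17}$$

**Lemma 9.** $I(\mathsf m;\mathbf Y)\le nK_g\big(\overline{\mathbb E}\,\tilde r_g+o(1)\big)$.

*Proof:* Let $\mathcal F$ be the list of all answers, including those of stage $J+1$. Then

$$I(\mathsf m;\mathbf Y)=h(\mathbf Y)-h(\mathbf Y\mid\mathsf m,\mathcal F)-I(\mathcal F;\mathbf Y\mid\mathsf m).\tag{18}$$

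Given $(\mathsf m,\mathcal F)$, the outputs are independent over $t$, with laws $\mathcal{CN}(\bar{\mathbf y},(1+e)\mathbf I)$. Therefore

$$h(\mathbf Y\mid\mathsf m,\mathcal F)=nK_g\big(1+\log\pi+\overline{\mathbb E}\log D(\mathcal L_{J+1})\big).\tag{19}$$

To bound $h(\mathbf Y)$, let $k=\lceil\|\mathbf y\|^2\rceil$. Comparison with the distribution $1/(k(k+1))$ gives $H(k)\le2\mathbb E\log(k+1)$. The Gaussian maximum-entropy bound gives $h(\mathbf y\mid k)\le K_g(1+\log\pi+\mathbb E\log(k/K_g))$. Applying Jensen's inequality given $(\mathsf m,\mathcal F)$, summing over $t$, and using (17), we find

$$h(\mathbf Y)\le nK_g\big(1+\log\pi+\overline{\mathbb E}\,\ell+o(1)\big).\tag{20}$$

Expand the last term of (18) by the chain rule, in the actual order of the requests. Condition on a past after which the next request is a probe of $\mathbf F_g(t)$. The answer enlarges the current space $\mathcal L=\mathcal V+\mathbf F\mathcal U$ to a space $\mathcal L^+$. Put

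$$Z=\log\frac{\|\Pi^\perp_{\mathcal L}\mathbf y(t)\|^2}{\|\Pi^\perp_{\mathcal L^+}\mathbf y(t)\|^2},\qquad d=\dim\mathcal L^\perp=K_g-o(M).$$

By Lemma 5, the new direction is uniformly distributed in $\mathcal L^\perp$. Under the product of the conditional laws of the answer and of $\mathbf Y$, the variable $1-\exp(-Z)$ is thus $\mathrm{Beta}(1,d-1)$. Equivalently, $(d-1)Z$ is a unit exponential.

Fix $\epsilon\in(0,1)$. For large $M$, the expectation of $\exp((1-\epsilon)K_gZ)$ under this product law is at most $2/\epsilon$. The Donsker–Varadhan inequality then shows that this step contributes at least

$$(1-\epsilon)K_g\,\mathbb E[Z\mid\text{past}]-\log(2/\epsilon).$$

There are $n\cdot o(M)$ such steps, and all other steps contribute nonnegatively. The variables $Z$ telescope within each batch. Applying Lemma 7 given $(\mathsf m,\mathcal F)$, we obtain

$$I(\mathcal F;\mathbf Y\mid\mathsf m)\ge nK_g\Big((1-\epsilon)\,\overline{\mathbb E}\sum_{j\le J+1}\log\frac{D(\mathcal L'_{j-1})}{D(\mathcal L_j)}-o(1)\Big).\tag{21}$$

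The sum in (21) equals $\ell-\log D(\mathcal L_{J+1})-\tilde r_g$. Substituting (19)–(21) into (18) gives the bound $nK_g(\overline{\mathbb E}\tilde r_g+\epsilon\overline{\mathbb E}\ell+o(1))$. The lemma follows from (17), since $\epsilon$ is arbitrary. ∎

### C. Completing the Converse

Choose $t$ uniformly. Let $\mathcal G$ be the event that $\|\mathbf x\|^2\le M/\epsilon$ and that the conclusion of Lemma 8 holds with $b=(1+\epsilon)/\epsilon$. Its probability is at least $1-\epsilon\rho-o(1)$. By Lemma 4,

$$\big(\tilde{\mathbf r}\,1_{\mathcal G},\ (1+\epsilon)\|\mathbf x\|^2/M\big)\in\mathcal K.$$

Taking expectations and time sharing with $(\mathbf 0,0)\in\mathcal K$ gives $\overline{\mathbb E}[\tilde{\mathbf r}1_{\mathcal G}]/(1+\epsilon)\in\mathcal R_M$. By (17) and the Cauchy–Schwarz inequality, this vector differs from $\overline{\mathbb E}\tilde{\mathbf r}$ by $O(\sqrt\epsilon)+o(1)$.

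Fano's inequality and Lemma 9 now bound every achievable rate vector, coordinatewise, by a point of $\mathcal R_M$ plus $O(\sqrt\epsilon)+o(1)$. The set $\mathcal R_M$ is closed under lowering rates, and $\epsilon$ is arbitrary. This proves the converse. ∎

## Appendix C: Proof of Achievability in Theorem 1

Fix a nonzero bounded allocation, which may depend on $M$. Regard $J+1$ as a visit of every group, with $\lambda_{g,J+1}=0$ and with $\mathbf z_{g,J+1}$ defined as in (7). Telescoping over the visits of $g$ gives

$$\widehat{\mathbf H}_g\mathbf x_J=\sum_{j\le J}\mathbf a_{g,j}+\sum_{j\le J+1}(1-\lambda_{g,j})\mathbf z_{g,j}.\tag{22}$$

### A. Second Moments

First let the $\mathbf a_{g,j}\sim\mathcal{CN}(\mathbf 0,A_{g,j}\mathbf I)$ be independent, with bounded variances. Starting from $\boldsymbol\Xi_0=\mathbf 0$, define at each visit

$$\begin{gathered}\mu_{g,j}=\frac1M\sum_{i=j^-}^{j-1}\operatorname{tr}(\boldsymbol\Phi_g\boldsymbol\Xi_i),\qquad c_{g,j}=A_{g,j}+\lambda_{g,j}^2\mu_{g,j},\\ \boldsymbol\Xi_j=\mathbf T_j\Big(\sum_{g\in\mathcal A_j}\frac{\beta_gc_{g,j}}{s_{g,j}^2}\boldsymbol\Phi_g\Big)\mathbf T_j\quad(j\le J).\end{gathered}\tag{23}$$

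Orthonormalize the requests to $\mathbf F_g$, choosing an arbitrary new direction if a request is linearly dependent on earlier ones. Denote the new unit directions by $\hat{\mathbf u}_{g,j},\hat{\mathbf w}_{g,j}$ and their innovations by $\boldsymbol\zeta_{g,j},\boldsymbol\gamma_{g,j}$. With $\approx$ as in Appendix B, we claim that

$$\begin{gathered}\mathbf z_{g,j}\approx\sqrt{M\mu_{g,j}}\,\boldsymbol\zeta_{g,j},\qquad \mathbf w_{g,j}\approx\sqrt{K_gc_{g,j}}\,\hat{\mathbf w}_{g,j},\\ \mathbf x_j-\mathbf x_{j-1}\approx\mathbf T_j\sum_{g\in\mathcal A_j}\frac{\sqrt{K_gc_{g,j}}}{s_{g,j}}\boldsymbol\Phi_g^{1/2}\boldsymbol\gamma_{g,j}.\end{gathered}\tag{24}$$

Assume (24) before stage $j$, and consider a visited group. Let $\mathcal U,\mathcal V$ be its request spaces before that stage, and put $\boldsymbol\xi=\boldsymbol\Phi_g^{1/2}\mathbf u_{g,j}$.

By the hypothesis, $\boldsymbol\xi$ is approximately a deterministic linear function of the beamforming innovations of stages $j^-,\dots,j-1$. These are independent of $\mathcal U$, so Lemma 6 gives $\Pi_{\mathcal U}\boldsymbol\xi\approx\mathbf 0$ and $\boldsymbol\xi\approx\sqrt{M\mu_{g,j}}\,\hat{\mathbf u}_{g,j}$. For an earlier visit $i$, the definition of $s_{g,i}$ gives

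$$\hat{\mathbf w}_{g,i}^{\mathsf H}\mathbf F_g\boldsymbol\xi=\boldsymbol\gamma_{g,i}^{\mathsf H}\boldsymbol\xi+o(\sqrt M)=1_{\{i=j^-\}}\sqrt{K_gc_{g,i}}+o(\sqrt M).$$

Hence $\Pi_{\mathcal V}\mathbf F_g\boldsymbol\xi\approx\mathbf w_{g,j^-}$. Lemma 5 now gives the first relation in (24), including for $j=J+1$.

It follows that $\mathbf w_{g,j}\approx\mathbf a_{g,j}-\lambda_{g,j}\sqrt{M\mu_{g,j}}\,\boldsymbol\zeta_{g,j}$. The right side has i.i.d. Gaussian entries of variance $c_{g,j}$. It is independent of $\mathcal V+\mathbf F_g\mathcal U$, and so is nearly orthogonal to that space. This proves the second relation. It also gives

$$\Pi_{\mathcal U}\mathbf F_g^{\mathsf H}\mathbf w_{g,j}\approx\mathbf 0,\qquad \hat{\mathbf u}_{g,j}^{\mathsf H}\mathbf F_g^{\mathsf H}\mathbf w_{g,j}=-\beta_g\lambda_{g,j}\sqrt{M\mu_{g,j}}+o(\sqrt M),$$

where we used $\|\boldsymbol\zeta_{g,j}\|^2\approx\beta_g$. Therefore

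$$\mathbf F_g^{\mathsf H}\mathbf w_{g,j}\approx-\beta_g\lambda_{g,j}\boldsymbol\xi+\sqrt{K_gc_{g,j}}\,\boldsymbol\gamma_{g,j}.$$

The correction term in (7) cancels the first summand, which proves the third relation.

Every vector in (7) is bounded in norm by $\sum\|\mathbf a_{g,j}\|$ times a fixed polynomial in $\max_g\|\mathbf F_g\|$. Normalized inner products are therefore uniformly integrable, so (24) also determines their expectations up to $o(1)$.

Define a profile by $B_{g,j}=(1-\lambda_{g,j})^2\mu_{g,j}$ at visits, $B_{g,j}=0$ otherwise, and $e_g=\frac1M\sum_j\operatorname{tr}(\boldsymbol\Psi_g\boldsymbol\Xi_j)$. Then

$$\frac1M\mathbb E\|\mathbf x_J\|^2=\mathcal P(A)+o(1),\qquad \mathcal P(A):=\frac1M\sum_j\operatorname{tr}\boldsymbol\Xi_j.$$

At a visit $j\le J$, use (22) to write $\mathbf y_g=\boldsymbol\sigma_{g,j}+\mathbf a_{g,j}+\mathbf q_{g,j}$, where

$$\boldsymbol\sigma_{g,j}=\sum_{i<j}\mathbf a_{g,i}+\sum_{i\le j}(1-\lambda_{g,i})\mathbf z_{g,i}.$$

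The transmitter knows $\boldsymbol\sigma_{g,j}$ before choosing $\mathbf a_{g,j}$. By (24),

$$\mathbb E\|\mathbf q_{g,j}\|^2/K_g=D_{g,j}+o(1),\qquad \mathbb E[\mathbf a_{g,j}^{\mathsf H}\mathbf q_{g,j}]/K_g=o(1).\tag{25}$$

The UTs of a group are exchangeable, so these moments also hold for each UT.

### B. Choice of the Powers

Multiply $\boldsymbol\Xi_j$ by $\mathbf T_j^{-1}$, take traces, and sum over $j$. Since $v_{g,i}=v_{g,j-1}$ for $j^-\le i<j$, this gives

$$\sum_{g,\,j\le J}\frac{\beta_gc_{g,j}}{s_{g,j}}=\mathcal P(A)+\sum_g\beta_g\Big(p_{g,J}e_g+\sum_{j\le J+1}v_{g,j-1}\mu_{g,j}\Big),$$

with the sums over $j$ restricted to visits. At each visit $j\le J$,

$$v_{g,j-1}=p_{g,j-1}(1-\lambda_{g,j})^2+\lambda_{g,j}^2/s_{g,j}.$$

Substitution yields $\Theta(\mathbf p)=\mathcal P(A)$, the equality case of Lemma 8.

The function $\mathcal P$ is linear in $A$, with coefficients bounded away from zero. Thus $\{A\ge0:\mathcal P(A)=\rho(\mathbf p)\}$, indexed by visits, is a uniformly bounded simplex. Map $A$ to $(\kappa\delta_{g,j}D_{g,j}/\eta_{g,j})_{g,j}$, choosing $\kappa$ to stay in this simplex. At a Brouwer fixed point, (11) and $\Theta(\mathbf p)=\rho(\mathbf p)$ force $\kappa=1$. We obtain variances such that

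$$\mathcal P(A)=\rho(\mathbf p),\qquad \sum_j\log(1+A_{g,j}/D_{g,j})=r_g(\mathbf p).\tag{26}$$

### C. Coding

Consider one UT and one layer, and write $y=\sigma+a+q$. A layer with $A<\epsilon$ carries Gaussian noise instead of data, which loses at most $\epsilon$. Otherwise, use Costa's auxiliary variable $U=a+\alpha\sigma$, with $\alpha=A/(A+D)$. Since $a$ is Gaussian and independent of $\sigma$, (25) gives

$$I(U;y)-I(U;\sigma)\ge\log\frac{A}{\mathbb E|(1-\alpha)a-\alpha q|^2}=\log\Big(1+\frac AD\Big)+o(1).\tag{27}$$

We realize these rates simultaneously by Gelfand–Pinsker coding [20], with $M$ fixed and $n\to\infty$. Split each UT's message among its layers. For each submessage, draw an independent list of $\lceil\exp(n(I(U;\sigma)+\epsilon))\rceil$ i.i.d. words $U^n$.

Run each stage over all $n$ channel uses. After probing, select a word from the appropriate list with probability proportional to the likelihood of $\sigma^n$ given that word. Then set $a^n=U^n-\alpha\sigma^n$.

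The soft-covering lemma [21] states that a uniformly chosen word from a random list of rate above $I(U;\sigma)$, passed through the memoryless channel from $U$ to $\sigma$, produces an output law whose expected total variation distance from the i.i.d. law tends to zero. For an i.i.d. state, the selected pair $(U^n,\sigma^n)$ is consequently asymptotically i.i.d. in total variation, averaged over the list.

Each selection depends on the earlier signals only through $\sigma^n$. Induction over the finitely many UTs and layers shows that the joint law of all signals approaches the i.i.d. law analyzed in part A.

Each decoder looks for the unique list containing a word whose information density with $y^n$ exceeds $n(I(U;y)-\epsilon)$. The selected word passes with probability tending to one, and the other lists are independent of $y^n$. A union bound shows that every rate below $I(U;y)-I(U;\sigma)-2\epsilon$ is achievable.

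By the law of large numbers, the energy exceeds $nM(\rho(\mathbf p)+\epsilon)$ with vanishing probability when $M$ is large. In that event, send zero. Averaging over codebooks gives a fixed codebook with vanishing error. By (26) and (27), the rates $\mathbf r(\mathbf p)-o(1)$ are achievable at power $\rho(\mathbf p)+o(1)$. This holds uniformly over bounded allocations, since the bounded sequence $\mathbf p$ was arbitrary.

Finally, every point of $\mathcal R_M$ is approximated by time sharing among at most $G+2$ allocations. By Lemma 3, discarding those of cost above $1/\epsilon$ loses $O(\sqrt\epsilon)$. A vanishing fraction of silent channel uses absorbs the excess power. ∎

## Appendix D: Proof of Theorem 2

Multiply $p$ and $v$, and divide $s$, by $(1-\tau^2)/(1+\tau^2\rho(\mathbf p))$. This preserves the rates and the update of $v$. The values $s_{g,j}=s_j$ no longer depend on $g$, and (5) becomes

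$$\sum_g\frac{\beta_g}{\beta}v_{g,j}=f(s_j),\qquad \sum_g\frac{\beta_g}{\beta}p_{g,J}=P(\rho(\mathbf p)).\tag{28}$$

For a visit $j$ of group $g$, let $j^+$ be its next visit, or $J+1$ if there is none. Set $s_{J+1}=0$. Regrouping (6) gives

$$r_g(\mathbf p)=\sum_{\text{visits }j\le J}\log\frac{1+p_{g,j}s_j}{1+p_{g,j}s_{j^+}}=\sum_{\text{visits }j\le J}\log\big(1+v_{g,j}(s_j-s_{j^+})\big).\tag{29}$$

Define $\omega_G=\sqrt{f^2+|f'|/G}$ and $\Omega_G=\int_{s_*}^1\omega_G$. The right side of (10) is $\Omega_1^2/2$, and $\Omega_G\to\Delta$ as $G\to\infty$.

### A. Upper Bounds

Split each interval $(s_{j^+},s_j]$ at $s_*$, and let $l_{g,j}$ be the length of its part above $s_*$. Using $p_{g,j}\le p_{g,J}$ below $s_*$, we obtain from (29)

$$r_g(\mathbf p)\le\log(1+p_{g,J}s_*)+\sum_{\text{visits }j}\log(1+v_{g,j}l_{g,j}).\tag{30}$$

The function $P(\cdot)$ is concave and increasing. By Jensen's inequality, the first term is at most $C_{\rm RZF}$ after averaging over groups and over time sharing.

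Since $v_{g,i}=v_{g,j}$ for $j\le i<j^+$ and $f$ is decreasing, (28) gives

$$\sum_g\frac{\beta_g}{\beta}\sum_{\text{visits }j}v_{g,j}l_{g,j}=\sum_{i=1}^Jf(s_i)\,\big|(s_{i+1},s_i]\cap[s_*,1]\big|\le\Delta.$$

The weights $\beta_g/\beta$, counted once per visit, sum to at most $W$. Jensen's inequality bounds the average of the second term in (30) by $W\log(1+\Delta/W)$. This proves (8), and shows that the limit inferior in (9) is at least $\Delta^2/2$.

For one group, the points $s_j$ divide $[s_*,1]$ into at most $J+1$ intervals. By (30) and $f(1)=0$, an interval $(a,b]$ contributes to the gap at least

$$\int_a^bf-\log\big(1+f(b)(b-a)\big)=\frac{1+O(b-a)}2\Big(\int_a^b\omega_1\Big)^2.$$

The left side is also at least $(b-a)^2/(2\beta)$, because $|f'|\ge1/\beta$. If some interval is longer than $J^{-1/4}$, the total is at least $J^{-1/2}/(2\beta)$. Otherwise, the Cauchy–Schwarz inequality bounds it below by

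$$\big(1-O(J^{-1/4})\big)\frac{\Omega_1^2}{2(J+1)}.$$

These bounds are uniform in $\mathbf p$, so they survive time sharing. The limit inferior in (10) is therefore at least $\Omega_1^2/2$.

### B. Matching Allocations

We list stages in the order of recursion (5), that is, last stage first. Suppose nominal values $\sigma_j$ replace $s_j$ in the update of $v$, and the resulting average of the $v_{g,j}$ is at most $f(\sigma_j)$ at every stage. Induction using (28) then gives $s_j\ge\sigma_j$. By (6), the true rates are at least the nominal rates.

Fix $G$ groups of equal size. Define the smooth increasing function $S$ by $\int_{s_*}^{S(y)}\omega_G=\Omega_Gy$, so that $S(0)=s_*$ and $S(1)=1$. Let $1/h$ be a large integer, and put $\theta=(G+1)/(2G)$. For a constant $c$ chosen below, define

$$v(y)=f\big(S(y+\theta h)\big)-ch^2,\qquad \frac1{p(y)}=\frac1{v(y)}-S(y),\qquad -h\le y\le1-2h.$$

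For small $h$, the function $v$ is positive and decreasing. The function $1/f$ is convex, vanishes at $0$, and equals $s_*+1/P$ at $s_*$. Its derivative on $[s_*,1)$ is therefore at least $1+1/(Ps_*)$. Hence $(1/v)'>S'$ for $y\ge0$ and small $h$. It follows that $p$ is positive and decreasing there, with $p(0)\le P$.

Begin by visiting all groups and keeping every power at $P$. Starting from $s=0$, each step applies the map

$$s\mapsto\frac{1/P+s}{\beta+1/P+s}.$$

This map is increasing, concave and positive at $0$, and it fixes $s_*$. The iterates thus increase geometrically to $s_*$, which also proves that the single-layer rate converges geometrically to $C_{\rm RZF}$. After $O(\log(1/h))$ stages, $s\ge s_*-h^2/P^2$. At the last of these stages, lower all powers to $p(0)$. Every resulting value of $v$ is at most $v(0)+h^2$.

Next, for $y=h/G,2h/G,\dots,1-2h$, visit one group in cyclic order, with nominal value $S(y)$. Lower its power to $p(y)$ if $y\le1-3h$, and to zero otherwise. Just before the visit at $y$, the average value of $v$ is at most

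$$h^2+\frac1G\sum_{i=1}^Gv(y-ih/G)=f(S(y))-ch^2+O(h^2).$$

The first-order terms cancel by the choice of $\theta$, and the implied constant does not depend on $c$. A sufficiently large $c$ therefore makes the nominal values admissible.

By Taylor expansion and $S'\omega_G(S)=\Omega_G$, consecutive visits of one group at $y$ and $y+h$ contribute to (29) the amount

$$\log\big(1+v(y)(S(y+h)-S(y))\big)=\int_{S(y)}^{S(y+h)}f-\frac{\Omega_G^2h^2}{2}+O(h^3).$$

The initial stages contribute $C_{\rm RZF}-O(h^2)$. The interval from $s_*$ to a group's first cyclic visit contributes its integral of $f$, up to $O(h^2)$. The unused interval near $s=1$ has integral $O(h^2)$. Every UT thus obtains at least

$$C_{\rm DPC}-\frac{\Omega_G^2h}{2}-O(h^2)$$

with work $1/h+O(\log(1/h))$.

For $G=1$, depth equals work, and monotonicity of $C_J$ gives (10). Letting $h\to0$ and then $G\to\infty$, and using monotonicity of $C(W)$, gives (9). ∎
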